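\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Bounded slope singularities of the Muskat problem]{Bounded slope singularities of the Muskat problem: one-sided control implies regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how a solution of the stable Muskat problem could become singular while its slope stays bounded, with no restriction on the size of the bound. In every dimension, a one-sided bound on the curvature, or a one-sided modulus of continuity for the slope, implies regularity. In 2D, continuity of any one space-time directional derivative implies regularity. We also show that a 2D singular point is either a collision of a crest with a trough, or a corner at an extremum whose height changes at the rate $\tau\log(1/\tau)$. Whether bounded slope alone implies regularity remains open.
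\end{abstract}

\maketitle

\section{Introduction}

This paper concerns classical solutions $f:[0,T)\times\R^d\to\R$ of the stable Muskat equation
\begin{equation}\label{e:muskat}
\partial_t f(t,x)=\pv\int_{\R^d}\frac{\delta_hf(t,x)-h\cdot\nabla f(t,x)}{(|h|^2+\delta_hf(t,x)^2)^{(d+1)/2}}\,dh,
\end{equation}
where $\delta_hf(t,x)=f(t,x+h)-f(t,x)$. The cases $d=1$ and $d=2$ are the 2D and 3D problems.

The graph of $f$ separates two fluids of equal viscosity in a porous medium, with the heavier one underneath. The density, velocity and pressure obey
\begin{equation}
\partial_t\varrho+\nabla\cdot(u\varrho)=0,\qquad u+\nabla P+\varrho\,e_{d+1}=0,\qquad \nabla\cdot u=0.
\end{equation}
The model goes back to Muskat \cite{Muskat}. The reduction to \eqref{e:muskat}, and local well-posedness, are in \cite{CG07}.

Equation \eqref{e:muskat} is parabolic of order one as long as the slope is bounded. It is invariant under $f\mapsto r^{-1}f(rt,rx)$, so the slope is a critical quantity. The slope can become infinite in finite time \cite{Turning}, and the overturned interface can then lose its smoothness \cite{Breakdown}. A basic question is whether this is the only way for a graph to break down. Constantin, Gancedo, Shvydkoy and Vicol conjectured in \cite{CGSV} that the optimal regularity theory should involve nothing but a bound on the slope.

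For restricted data there is a good global theory. In 2D, monotone data have global weak solutions \cite{DLL}, and data with slope less than one have global classical solutions \cite{Cam2D}. In 3D the latter holds for slope less than $5^{-1/2}$ \cite{Cam3D}. Data that are small in critical Sobolev spaces are treated in \cite{CL,GL,AN}. The results on slopes rest on maximum principles, which fail for general large slopes.

Much less is known for large slopes. In 2D, a solution stays smooth while its slope is bounded and uniformly continuous \cite{CGSV}. The $C^1$ theory of Chen, Nguyen and Xu \cite{CNX} gives the same conclusion in every dimension. Cameron \cite{Cam} proved that a periodic 3D solution with values in $[0,1]$ is global if it stays classical and $L$-Lipschitz up to a time $T^*(L)$. His theorem confines singularities to a bounded time interval but does not describe them. In the presence of an impermeable bottom touched by the interface, singularities do occur with small slope \cite{Zlatos}.

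The continuation criteria we know of for large slopes all ask for two-sided control of $\nabla f$ at small scales. Here we give criteria which do not.

\section{Main Results}

By a classical solution we mean one that lies in $C^1([0,T);H^k(\R^d))$ for every $k$, where $T<\infty$. Suppose that
\begin{equation}\label{e:lip}
|\nabla f|\le L\qquad\text{on }[0,T)\times\R^d
\end{equation}
for some $L\ge1$. We will see that $f$ then extends continuously to $t=T$, with
\begin{equation}\label{e:loglip}
|f(t,x)-f(t',x)|\le C\tau\log(2/\tau),\qquad \tau=|t-t'|\le1 .
\end{equation}
We call $x_0$ \emph{regular} if $\nabla f(t,x)$ has a limit as $(t,x)\to(T,x_0)$, and \emph{singular} otherwise. If no point is singular, then $f$ continues smoothly past $T$ (Lemma \ref{l:regular}).

\begin{theorem}\label{t:convex}
Let $d\ge1$, and let $f$ be a classical solution satisfying \eqref{e:lip}. Suppose that for $t$ near $T$ and $x,y$ near $x_0$, either $f$ or $-f$ satisfies
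\begin{equation}\label{e:onesided}
(\nabla f(t,x)-\nabla f(t,y))\cdot(x-y)\ge-m(|x-y|)\,|x-y|-\lambda(t)\,|x-y|^2 .
\end{equation}
Here $m\ge0$ is nondecreasing with $m(0+)=0$, and $\lambda\ge0$ satisfies $\int_{T-2\tau}^{T-\tau}\lambda\,dt\to0$ as $\tau\to0$. Then $x_0$ is regular.
\end{theorem}

With $\lambda=0$, this removes one of the two inequalities in the hypothesis of \cite[Theorem 1.2]{CGSV}. With $m=0$, it says that near a singular point neither the positive nor the negative part of $\nabla^2f$ can be $o(1/(T-t))$.

In 2D, the derivative $\partial_xf$ in the criterion of \cite{CGSV} can be exchanged for a derivative in any other space-time direction.

\begin{theorem}\label{t:steady}
Let $d=1$, and let $f$ be a classical solution satisfying \eqref{e:lip}. If for some $c\in\R$ the function $\partial_tf+c\,\partial_xf$ has a finite limit at $(T,x_0)$, then $x_0$ is regular.
\end{theorem}

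Our third theorem assumes nothing beyond \eqref{e:lip}. We say that a \emph{collision} occurs at $x_0$ if there are times $t_n\to T$ such that $\partial_xf(t_n,\cdot)$ changes sign at least twice in $(x_0-\frac1n,x_0+\frac1n)$.

\begin{theorem}\label{t:crest}
Let $d=1$, let $f$ be a classical solution satisfying \eqref{e:lip}, and let $x_0$ be singular. Then either a collision occurs at $x_0$, or the following holds for $f$ or for $-f$. The point $x_0$ is a local maximum of $f(T,\cdot)$, and there are $c>0$ and points $x_\tau\to x_0$ such that, for all small $h,\tau>0$,
\begin{align}
f(T,x_0+h)+f(T,x_0-h)-2f(T,x_0)&\le-c\,h,\label{e:corner}\\
f(T-\tau,x_\tau)-f(T,x_\tau)&\ge c\,\tau\log(1/\tau).\label{e:fall}
\end{align}
\end{theorem}

By \eqref{e:loglip}, the rate in \eqref{e:fall} is the largest possible. Together with Lemma \ref{l:regular}, the three theorems give the following criteria.

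\begin{corollary}\label{c:main}
A classical solution on $[0,T)$ continues smoothly past $T$ in each of the following cases.
\begin{enumerate}
\item[(i)] $d\ge1$, and $\nabla^2f$ is bounded from above or from below.
\item[(ii)] $d\ge1$, the slope is bounded, and $\nabla^2f(t,\cdot)\ge-\lambda(t)I$ with $\lambda\in L^1(0,T)$.
\item[(iii)] $d=1$, the slope is bounded, and $\partial_tf$ is uniformly continuous.
\item[(iv)] $d=1$, $f$ is Lipschitz in space and time, and no collision occurs.
\end{enumerate}
\end{corollary}

No slope bound is assumed in (i), because one follows from the hypothesis. Indeed, if $\nabla^2f\ge-MI$, then $f(t,x+e)\ge f(t,x)+e\cdot\nabla f(t,x)-M/2$ for unit vectors $e$. The maximum principle \cite{CG09} then gives $|\nabla f|\le2\|f(0)\|_{L^\infty}+M/2$.

The proofs go through blow-up limits at $(T,x_0)$, which we call tangent flows. These must be taken in a moving frame, since a corner induces a logarithmically large velocity; this effect is familiar from the self-similar solutions of \cite{GGNP}. By localizing the flattening argument of \cite{Cam}, we show that $x_0$ is regular as soon as one tangent flow is flat. We then find a flat tangent flow by three different arguments. For Theorem \ref{t:convex}, we show that a convex cone cannot be reached through convex graphs. For Theorem \ref{t:steady}, we apply the Alt--Caffarelli--Friedman formula \cite{ACF} to the stream function of a traveling wave. For Theorem \ref{t:crest}, we prove a backward uniqueness statement for graphs with one extremum, which plays the role that backward uniqueness plays in \cite{ESS}.

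\begin{remark}
These results fall short of the conjecture in \cite{CGSV}. In 2D they leave two scenarios: a collision, and a corner satisfying \eqref{e:corner} and \eqref{e:fall}. In both, the curvature must blow up with both signs and $\partial_tf$ must be discontinuous. We can neither exclude nor construct these scenarios.
\end{remark}

\section{Necessary Lemmas}

From now on, $f$ is a classical solution satisfying \eqref{e:lip}, and $g$ always has Lipschitz constant at most $L$ in $x$. Constants may depend on $d$, $L$, $\|f(0)\|_{L^\infty}$ and any fixed test function. For $g:\R^d\to\R$ put
\[
F(x)=(x,g(x)),\qquad N(x)=(-\nabla g(x),1),\qquad \K(X)=\frac{X}{|X|^{d+1}},\qquad a(\sigma)=(1+\sigma^2)^{-\frac{d+1}2}.
\]
The velocity induced at $z$ by the scales larger than $r$ is
\[
W_r[g](z)=\pv\int_{|h|>r}\K(h,\delta_hg(z))\,dh\in\R^{d+1}.
\]
If $g$ is unbounded, only differences of such expressions need be defined. Since $|\K(h,\sigma)|\le|h|^{-d}$ and $|\partial_\sigma\K(h,\sigma)|\le C|h|^{-d-1}$, we have
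\begin{equation}\label{e:W1}
\begin{gathered}
|W_r[g](z)-W_{r'}[g](z)|\le C\,|\log(r/r')|,\\
|W_r[g](z)-W_r[\tilde g](\tilde z)|\le C\int_{|h|>r}\frac{|\delta_hg(z)-\delta_h\tilde g(\tilde z)|}{|h|^{d+1}}\,dh .
\end{gathered}
\end{equation}
Also $W_r[g]=0$ for affine $g$, by oddness. Consequently
\begin{equation}\label{e:W2}
\begin{gathered}
|W_r[g](z)-W_r[g](z')|\le C\min\Big\{\frac{|z-z'|}r,\ \log\Big(2+\frac{|z-z'|}r\Big)\Big\},\\
|W_r[g](z)|\le C\log\big(2+\|g\|_{L^\infty}/r\big).
\end{gathered}
\end{equation}
For smooth $g$ and any $\kappa>0$, define
\begin{equation}\label{e:Q}
\begin{split}
\Q(g)(x)&=\int_{\R^d}N(x)\cdot\Big[\K(F(y)-F(x))-\1_{|y|>1}\K(F(y)-F(0))\Big]dy\\
&=\int_{|h|<\kappa}N(x)\cdot\K(h,\delta_hg(x))\,dh+N(x)\cdot\big(W_\kappa[g](x)-W_1[g](0)\big).
\end{split}
\end{equation}
Then \eqref{e:muskat} reads $\partial_tf=\Q(f)+N\cdot W_1[f](0)$. Finally, we write
\[
g_{z,R}(x)=\frac{g(z+Rx)-g(z)}R,\qquad \varphi^{z,R}(x)=R^{-d}\varphi\Big(\frac{x-z}R\Big).
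\]

\begin{lemma}\label{l:weak}
For $\varphi\in C_c^\infty(\R^d)$, the pairing $\langle\Q(g),\varphi\rangle$ extends to all $L$-Lipschitz $g$. The extension is bounded, and continuous under locally uniform convergence. Moreover,
\begin{equation}\label{e:cov}
\langle\Q(g),\varphi^{z,R}\rangle=\langle\Q(g_{z,R}),\varphi\rangle+\big(W_R[g](z)-W_1[g](0)\big)\cdot\int\varphi(x)N(z+Rx)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $A(\sigma)=\int_0^\sigma a$. For $x\ne y$, a direct calculation gives
\[
N(x)\cdot\K(F(y)-F(x))=\operatorname{div}_x\Big[A\Big(\frac{g(y)-g(x)}{|y-x|}\Big)\frac{y-x}{|y-x|^d}\Big].
\]
For smooth $g$, the point $x=y$ contributes nothing when we integrate by parts, because $A$ is odd. Hence
\begin{equation}\label{e:weakform}
\begin{split}
\langle\Q(g),\varphi\rangle=-\int\bigg[&\int A\Big(\frac{g(y)-g(x)}{|y-x|}\Big)\frac{(y-x)\cdot\nabla\varphi(x)}{|y-x|^d}\,dx\\
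&+\1_{|y|>1}\K(F(y)-F(0))\cdot\int\varphi N\,dx\bigg]dy,
\end{split}
\end{equation}
where $\int\varphi N=(\int g\nabla\varphi,\int\varphi)$. We take this as the definition for Lipschitz $g$. The bracket is bounded. For large $y$ we may undo the integration by parts, which shows that it is $O(|y|^{-d-1})$. Boundedness and continuity follow by dominated convergence. For smooth $g$, \eqref{e:cov} is a change of variables in \eqref{e:Q}, and the general case follows by approximation.
\end{proof}

Apply \eqref{e:cov} to $f(t)$, with $\varphi\ge0$ of mass one and $R=\tau\le1$. By \eqref{e:W2}, the average $\int\varphi^{z,\tau}f$ has time derivative at most $C\log(2/\tau)$ in absolute value. It differs from $f(t,z)$ by at most $C\tau$. This proves \eqref{e:loglip}.

Now fix $x_0$. For $0<r<\min(T/2,1/4)$, let $(X_r,Z_r)$ solve
\[
(\dot X_r,\dot Z_r)(t)=W_r[f(t)](X_r(t)),\qquad (X_r,Z_r)(T)=(x_0,f(T,x_0)).
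\]
By \eqref{e:W2} this has a unique solution, and
\begin{equation}\label{e:drift}
|X_r(t)-x_0|\le Cr\log(1/r)\qquad\text{for }T-2r\le t\le T.
\end{equation}
The rescaled solution
\[
f^r(s,x)=\frac1r\Big(f\big(T+rs,X_r(T+rs)+rx\big)-Z_r(T+rs)\Big),\qquad -2\le s\le0,
\]
satisfies $\partial_sf^r=\Q(f^r)$ for $s<0$, and $f^r(0,\cdot)=f(T)_{x_0,r}$. The argument for \eqref{e:loglip} now gives
\begin{equation}\label{e:time}
|f^r(s,x)-f^r(s',x)|\le C|s-s'|\log\frac{2+|x|}{|s-s'|},\qquad |s-s'|\le1 .
\end{equation}
So the family $f^r$ is precompact under locally uniform convergence.

A \emph{tangent flow} at $x_0$ is a limit $g$ of $f^{r_n}$ with $r_n\to0$. It satisfies \eqref{e:time}. By Lemma \ref{l:weak}, the map $s\mapsto\int\varphi g(s)$ is $C^1$ on $[-2,0]$, with
\begin{equation}\label{e:weakeq}
\frac d{ds}\int\varphi\,g(s)=\langle\Q(g(s)),\varphi\rangle .
\end{equation}
We call $g$ \emph{flat} if $g(s,x)=p\cdot x+b(s)$. By \eqref{e:time}, this holds as soon as every slice $g(s)$ is affine.

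A \emph{blow-up} of $f(T)$ is a limit of $f(T)_{x_0,r_n}$ with $r_n\to0$. Each blow-up is the final slice of some tangent flow. A \emph{blow-down} of $g$ is a limit of $g_{0,R_n}$ with $R_n\to\infty$. By a diagonal argument, a blow-down of a blow-up is again a blow-up.

The next lemma is a tilted version of \cite[Lemma 3.3]{Cam}.

\begin{lemma}\label{l:algebra}
There are $\nu_0,c_0>0$ with the following property. Let $\phi_\beta(E)=E\,a(E+\beta)$. If $E_1\le E_2$, $E_1\le2\nu_0$, $E_2\ge-2\nu_0$ and $|E_i+\beta|\le L+1$ for $i=1,2$, then
\[
\phi_\beta(E_2)-\phi_\beta(E_1)\ge c_0(E_2-E_1).
\]
\end{lemma}

\begin{proof}
Pick $E_*\in[E_1,E_2]$ with $|E_*|\le2\nu_0$. We have
\[
\phi_\beta(E_i)-\phi_\beta(E_*)=(E_i-E_*)\,a(E_i+\beta)+E_*\big(a(E_i+\beta)-a(E_*+\beta)\big).
\]
So the difference quotient of $\phi_\beta$ between $E_*$ and $E_i$ is at least $a(L+1)-2\nu_0\|a'\|_{L^\infty}$. This is positive for small $\nu_0$.
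\end{proof}

We next localize the argument of \cite{Cam}, using the doubling of variables of Ishii and Lions \cite{IL} and the reflection coupling of \cite{LR}.

\begin{lemma}\label{l:flat}
For each $\nu>0$ there is $\eps=\eps(\nu,L,d)>0$ such that the following holds. Let $g=f^r$, $|p|\le L$ and $v=g-p\cdot x$. If $\operatorname{osc}_{B_3}v(s,\cdot)\le\eps$ for all $s\in[-2,0)$, then $|\nabla g-p|\le\nu$ on $[-1,0)\times B_1$.
\end{lemma}

\begin{proof}
We may assume $\nu\le\min(\nu_0,1)$. Let $\omega(\rho)=\nu(\rho-\frac12\rho^{5/4})$ on $[0,1]$. Then $\omega\ge\nu\rho/2$, $0<\omega'\le\nu$ and $\omega''=-\frac5{32}\nu\rho^{-3/4}$. Fix $(s_1,x_1)\in[-1,0)\times B_1$, and consider
\[
\Phi(s,x,y)=v(s,x)-v(s,y)-\omega(|x-y|)-|x-x_1|^2-(s-s_1)^2
\]
for $s_1-1\le s\le s_1$, $|x-x_1|\le1$ and $|x-y|\le1$. It suffices to prove $\Phi\le0$.

Suppose that $\Phi$ has a positive maximum at $(s,x,y)$. Put $\rho=|x-y|>0$, $e=(x-y)/\rho$ and $q=2(x-x_1)$. Then
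\[
\rho\le2\eps/\nu,\qquad |x-x_1|^2+(s-s_1)^2\le\min(\eps,2L\rho).
\]
For small $\eps$, the maximum is therefore interior in $(x,y)$, and $s>s_1-1$. Thus
\begin{equation}\label{e:firstorder}
\begin{gathered}
\nabla v(y)=\omega'(\rho)e,\qquad \nabla v(x)=\omega'(\rho)e+q,\qquad |q|\le C\sqrt\rho,\\
\partial_sg(x)-\partial_sg(y)\ge-C\sqrt\rho .
\end{gathered}
\end{equation}

We use \eqref{e:Q} with $\kappa=\sqrt\rho$. By \eqref{e:W1}, \eqref{e:W2} and $|N(x)-N(y)|=|q|$, the terms containing $W$ contribute at most $C\sqrt\rho\log(1/\rho)$ to $\partial_sg(x)-\partial_sg(y)$. For $|h|<\kappa$ and $z\in\{x,y\}$, put
\[
E_z(h)=\frac{\delta_hg(z)-h\cdot\nabla g(z)}{|h|},\qquad \beta_z(h)=\frac h{|h|}\cdot\nabla g(z).
\]
The remaining integrand in \eqref{e:Q} is $\phi_{\beta_z}(E_z)|h|^{-d}$.

Let $\tilde E=E_x-|h|$ and $\mu=\min(1,|h|/\rho)$. Compare the maximum of $\Phi$ with its values at $(x+h,y+h)$, $(x+h,y)$ and $(x,y+h)$. Using the concavity of $\omega$ and the bound $|\rho e+h|-\rho-e\cdot h\le2|h|\mu$, we obtain
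\[
D:=E_y-\tilde E\ge0,\qquad \tilde E\le2\nu\mu,\qquad E_y\ge-2\nu\mu .
\]
In particular $|\tilde E|\le D+2\mu$. Since $|\beta_x-\beta_y|\le|q|$, Lemma \ref{l:algebra} gives
\[
\begin{split}
\phi_{\beta_x}(E_x)-\phi_{\beta_y}(E_y)&\le\phi_{\beta_y}(\tilde E)-\phi_{\beta_y}(E_y)+C|h|+C|q||\tilde E|\\
&\le-\frac{c_0}2D+C|h|+C|q|\mu ,
\end{split}
\]
provided $\eps$ is small. Integrating over $|h|<\kappa$, we get
\begin{equation}\label{e:near}
\partial_sg(x)-\partial_sg(y)\le-\frac{c_0}2\int_{|h|<\rho/4}D\,\frac{dh}{|h|^d}+C\sqrt\rho\log\frac1\rho .
\end{equation}

Let $h^*=h-2(h\cdot e)e$. For $|h|<\rho/4$, comparison with the value of $\Phi$ at $(x+h,y+h^*)$ yields
\[
|h|\big(\tilde E(h)-E_y(h^*)\big)\le\omega(\rho+2h\cdot e)-\omega(\rho)-2(h\cdot e)\,\omega'(\rho)\le-c\nu\rho^{-3/4}(h\cdot e)^2 .
\]
The reflection $h\mapsto h^*$ preserves the ball and the measure. So the integral in \eqref{e:near} is at least $c\nu\rho^{1/4}$. With \eqref{e:firstorder}, this gives $\nu\rho^{1/4}\le C\sqrt\rho\log(1/\rho)$. As $\rho\le2\eps/\nu$, that is impossible for small $\eps$.
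\end{proof}

\begin{lemma}\label{l:regular}
If some tangent flow at $x_0$ is flat, then $x_0$ is regular. If every point is regular, then $f$ continues smoothly past $T$.
\end{lemma}

\begin{proof}
Let the flat tangent flow have slope $p$, and let $\nu>0$. By Lemma \ref{l:flat}, there is $r$ such that $|\nabla f-p|\le\nu$ whenever $T-r\le t<T$ and $|x-X_r(t)|<r$. This region contains all $(t,x)$ with $t<T$ that are close enough to $(T,x_0)$. So $x_0$ is regular.

If every point is regular, then $\nabla f$ extends continuously to $[0,T]\times\R^d$. By \eqref{e:loglip}, $f(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$. Apply Lemma \ref{l:flat} with $p=0$, a fixed $r$ and $|x_0|\to\infty$. Every $(t,x)$ with $T-r\le t<T$ lies on one of the curves $X_r$, so $\nabla f\to0$ at infinity, uniformly in $t$. Hence $\nabla f$ is uniformly continuous.

For $d=1$, continuation is now \cite[Theorem 1.2]{CGSV}. For general $d$ we use Theorem 1.1 of \cite{CNX} and the accompanying uniqueness result. These provide $\sigma(L)>0$ with the following property. If an $L$-Lipschitz datum in $L^2$ is the sum of a $\sigma$-Lipschitz function and a function in $H^{10d}$, then it has a unique solution, smooth for positive times, whose lifespan is bounded below in terms of $L$ and that $H^{10d}$ norm. Since $\|f(t)\|_{L^2}$ is bounded, mollification gives such a decomposition of $f(t)$, uniformly in $t<T$.
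\end{proof}

The remaining lemmas concern $d=1$. The first is a standard consequence of the Alt--Caffarelli--Friedman formula.

\begin{lemma}\label{l:acf}
Let $u_\pm\ge0$ be continuous on $\R^2$ and not identically zero, with $u_+u_-=0$ and $u_\pm(0)=0$. Suppose that each is harmonic where it is positive, and that the functions $u_\pm(R\,\cdot)/R$, $R\ge1$, are bounded in $W^{1,4}_{\rm loc}$. Then along any sequence $R\to\infty$, a subsequence of them converges locally uniformly to $k_\pm(e\cdot X)^\pm$, for some $k_\pm>0$ and some unit vector $e$.
\end{lemma}

\begin{proof}
The functions $u_\pm$ are subharmonic. By \cite{ACF}, the quantity
\[
J(R)=R^{-4}\int_{B_R}|\nabla u_+|^2\int_{B_R}|\nabla u_-|^2
\]
is nondecreasing. It is bounded and eventually positive, so it has a limit $J_\infty\in(0,\infty)$. The rescalings converge locally uniformly along a subsequence. They and their limits are harmonic where positive, so they satisfy $\int\eta|\nabla u|^2=\frac12\int u^2\Delta\eta$ for $\eta\in C_c^\infty$. The convergence is therefore strong in $H^1_{\rm loc}$, and the limit pair has $J\equiv J_\infty$. A pair with constant positive $J$ has the stated form \cite[Theorem 2.9]{PSU}.
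\end{proof}

We call a Lipschitz function $g:\R\to\R$ \emph{steady} if $\Q(g)=N\cdot V$ in the sense of distributions, for some $V\in\R^2$. By \eqref{e:cov}, translates of steady functions are steady.

\begin{lemma}\label{l:steady}
Every steady function has an affine blow-down.
\end{lemma}

\begin{proof}
Normalize $g(0)=0$. Let $\Gamma$ be the graph of $g$, and let $\Omega_+$ and $\Omega_-$ be the regions above and below it. Define the stream function
\[
\psi_g(X)=\int_\R\Big[\log|X-F(y)|-\1_{|y|>1}\Big(\log|F(y)|-\frac{X\cdot F(y)}{|F(y)|^2}\Big)\Big]g'(y)\,dy .
\]
It is continuous, it is bounded on each ball $B_K$ in terms of $K$ and $L$, and it satisfies $\Delta\psi_g=2\pi\,\partial_1\1_{\Omega_-}$.

We first show that $\psi_g$ agrees on $\Gamma$ with an affine function. Put $\zeta(y)=y+ig(y)$ and $\theta(x,y)=\arctan\frac{g(y)-g(x)}{y-x}$. As a function of $y$, the expression $\log|\zeta(y)-\zeta(x)|+i\theta(x,y)$ is the principal logarithm of $\pm(\zeta(y)-\zeta(x))$ for $\pm(y-x)>0$. Integrate it against $d\zeta(y)$ and take imaginary parts. For $|x|<R$ we obtain
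\begin{equation}\label{e:exact}
\int_{-R}^R\theta(x,y)\,dy+\int_{-R}^R\log|F(x)-F(y)|\,g'(y)\,dy=\operatorname{Im}H_R(\zeta(x)),
\end{equation}
where
\[
H_R(w)=(\zeta(R)-w)\big(\log(\zeta(R)-w)-1\big)+(w-\zeta(-R))\big(\log(w-\zeta(-R))-1\big).
\]
On bounded sets, $H_R''=O(1/R)$.

Let $\phi\in C_c^\infty(\R)$ be orthogonal to $1$, $x$ and $g$. Then $\phi=\varphi'$, where $\varphi\in C_c^\infty$ and $\int\varphi N=0$. Steadiness and \eqref{e:weakform} give
\[
\lim_{R\to\infty}\int\phi(x)\int_{-R}^R\theta(x,y)\,dy\,dx=0.
\]
By \eqref{e:exact}, it follows that $\int\phi(x)\psi_g(F(x))\,dx=0$. Hence $\psi_g\circ F$ is a linear combination of $1$, $x$ and $g$. Subtracting an affine function from $\psi_g$, we obtain $\psi$ with
\[
\Delta\psi=2\pi\,\partial_1\1_{\Omega_-},\qquad \psi=0\ \text{ on }\Gamma .
\]
A change of variables gives $\psi(RX)/R=\psi_{g_{0,R}}(X)+\ell_R(X)$, where $\ell_R$ is affine and $|\ell_R(0)|\le C$.

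Suppose that $|\nabla\ell_R|\to\infty$ along a sequence $R\to\infty$. On the graph of $g_{0,R}$, the function $\ell_R$ is locally bounded, uniformly in $R$. Dividing by $|\nabla\ell_R|$, we see that the graph of a corresponding blow-down lies in a line.

Otherwise the functions $\psi(R\,\cdot)/R$, $R\ge1$, are locally uniformly bounded. By the Calder\'on--Zygmund estimates they are then bounded in $W^{1,4}_{\rm loc}$. If $\psi$ is nontrivial on both sides of $\Gamma$, apply Lemma \ref{l:acf} to $u_\pm=|\psi|\1_{\Omega_\pm}$. The limit of $|\psi(R\,\cdot)|/R$ vanishes only on a line, so again a blow-down of $g$ is affine. If $\psi\equiv0$, then $g'=0$.

The remaining case is that $\psi$ is nontrivial on exactly one side, which we call $\Omega$. For the appropriate sign, the field $\nabla\psi\pm2\pi\1_\Omega e_1$ is divergence free and vanishes outside $\Omega$. It therefore equals $\nabla^\perp P$, where $P$ is continuous, harmonic in $\Omega$ and zero outside $\Omega$. The rescalings of $P$ are also bounded in $W^{1,4}_{\rm loc}$.

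No linear combination of $P$ and $\psi$ can change sign. If one did, we could apply Lemma \ref{l:acf} to its positive and negative parts. The limit would vanish only on a line, whereas the complement of $\Omega$ contains an open cone.

Choose $\gamma\in\R$ so that $P-\gamma\psi$ vanishes at some point of $\Omega$. By the strong maximum principle, $P=\gamma\psi$. Thus $\nabla\psi\pm2\pi e_1=\gamma\nabla^\perp\psi$ in $\Omega$, which forces $\nabla\psi$ to be constant there. Since $\psi$ is nontrivial and vanishes on $\Gamma$, the graph is a line.
\end{proof}

We call a function on an interval \emph{unimodal} if it is quasiconcave or quasiconvex. This class includes the monotone functions, and it is closed under pointwise limits.

\begin{lemma}\label{l:backward}
Let $d=1$, and let $g$ be a tangent flow with $g(0,x)=px$. Suppose that either
\begin{enumerate}
\item[(a)] $\partial_xg\le p$, or
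\item[(b)] $p=0$ and every slice $g(s)$ is unimodal.
\end{enumerate}
Then $g$ is flat.
\end{lemma}

\begin{proof}
By \eqref{e:time}, we have $|g(s,x)-px|\le C\log(2+|x|)$. So by \eqref{e:W1}, the vector $W(s)=W_1[g(s)](0)$ is well defined and continuous in $s$. Also $W_R[g(s)](0)\to0$ and $g(s)_{0,R}\to px$ as $R\to\infty$, uniformly in $s$. Since $\Q$ vanishes on linear functions, \eqref{e:cov} gives
\[
\langle\Q(g(s)),\varphi^{0,R}\rangle\longrightarrow-W(s)\cdot(-p,1)\int\varphi .
\]
Define $b$ by $b'=-W\cdot(-p,1)$ and $b(0)=0$, and put $w=g-px-b$. By \eqref{e:weakeq}, we have $\int\varphi^{0,R}w(s)\to0$ for every test function $\varphi$. In both cases $w(s)$ is monotone near $\pm\infty$. Hence $w(s,x)\to0$ as $|x|\to\infty$. In case (a), $w(s)$ is monotone, so $w=0$.

In case (b), it follows that each $w(s)$ has one sign. Write $\Delta=\frac{w(y)-w(x)}{y-x}$ and $\Lambda=(-\partial_x^2)^{1/2}$. Separating the linear part of \eqref{e:weakform}, we get
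\[
\frac d{ds}\int\varphi w=-\pi\int w\,\Lambda\varphi+\iint\varphi'(x)(\Delta-\arctan\Delta)\,dy\,dx-W^{(1)}\int\varphi'w,
\]
where $W^{(1)}$ is the first component of $W$. By a cutoff argument we may take $\varphi=(1+x^2)^{-1}$. This function satisfies $|\varphi'|\le\varphi$ and $|\Lambda\varphi|\le\varphi$.

Let $k_\sigma(h)=\min(L,2|\sigma|/|h|)^3$, so that $\int k_\sigma\le C|\sigma|$. Then
\[
|\Delta-\arctan\Delta|\le k_{w(x)}(x-y)+k_{w(y)}(x-y).
\]
The first term contributes at most $C\int\varphi|w|$. For the second, split the $x$ integral at $|x-y|=(1+|y|)/2$, and use the logarithmic bound on $w$:
\[
\int\varphi(x)\,k_{w(y)}(x-y)\,dx\le C\varphi(y)|w(y)|+\frac{C|w(y)|^3}{(1+|y|)^3}\le C\varphi(y)|w(y)|.
\]
Therefore $|\frac d{ds}\int\varphi w|\le C\int\varphi|w|=C|\int\varphi w|$. Since $w(0)=0$, Gronwall's inequality gives $w=0$.
\end{proof}

The last lemma is a local form of the maximum principle for monotone solutions in \cite{DLL,Cam2D}.

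\begin{lemma}\label{l:monotone}
Let $d=1$. If $f(t,\cdot)$ is monotone on a fixed neighborhood of $x_0$ for each $t$ near $T$, then $x_0$ is regular.
\end{lemma}

\begin{proof}
Let $p$ be the upper limit of $|\partial_xf|$ at $(T,x_0)$. If $p=0$ there is nothing to prove. Replacing $f$ by $-f$ if necessary, we may assume that $p>0$ is the upper limit of $\partial_xf$. Let $f^{r_n}\to g$ be a tangent flow, and put $u=\partial_xf^{r_n}$. By \eqref{e:drift}, $u\le p+o(1)$ on bounded sets as $n\to\infty$. So $\partial_xg\le p$. By Lemmas \ref{l:backward} and \ref{l:regular}, it suffices to show that $g(0,x)=px$.

Choose $(s_n',x_n')\to(0,0)$ with $s'_n<0$ and $u(s_n',x_n')\to p$. Maximize $u-x^2-s^2$ over $[-1,s_n']\times[-1,1]$. The maximum points $(s,x)$ tend to $(0,0)$, and at these points
\[
u\to p,\qquad u_x\to0,\qquad u_s\ge-o(1).
\]
Fix $K>1$. For $|h|<K$, put $\Delta=\delta_hf^{r_n}(x)/h$ and $e(h)=\delta_hu(x)-hu_x(x)$. Differentiating \eqref{e:Q} with $\kappa=K$, and using \eqref{e:W1} and \eqref{e:W2}, we get
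\[
u_s\le\int_{|h|<K}\bigg[\frac{1+\Delta^2+2\Delta(u-\Delta)}{(1+\Delta^2)^2}\,\frac{e(h)}{h^2}+\frac{2\Delta(u-\Delta)}{(1+\Delta^2)^2}\,\frac{u_x}h\bigg]dh+\frac CK+o(1).
\]
Since $u(s,x)>0$, the slice is nondecreasing. Thus $0\le\Delta\le u+o(1)$, and the coefficient of $e/h^2$ lies between two positive constants that do not depend on $K$.

Next, $e\le h^2$ for $|h|\le\frac12$, and $e\le o(1)$ for $|h|<K$. Hence $\int e^+h^{-2}\,dh\to0$. Finally, $u-\Delta=-\frac h2u_x-\frac1h\int_0^he$, and so
\[
\int_{|h|<K}\frac{|u-\Delta|}{|h|}\,dh\le K|u_x|+K\int_{|h|<K}\frac{|e|}{h^2}\,dh .
\]
As $u_x\to0$, the second term in the bracket can be absorbed. We conclude that
\[
\limsup_{n\to\infty}\int_{|h|<K}\frac{e^-}{h^2}\,dh\le\frac CK .
\]
For $K_0<K$, the integral on the left is at least $K_0^{-2}\int_{|h|<K_0}(-e)\,dh$. This converges to
\[
K_0^{-2}\big(2K_0p-g(0,K_0)+g(0,-K_0)\big).
\]
Letting $K\to\infty$, we obtain $g(0,K_0)-g(0,-K_0)\ge2K_0p$ for every $K_0$. Since $\partial_xg\le p$ and $g(0,0)=0$, it follows that $g(0,x)=px$.
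\end{proof}

\section{Proof of Theorem \ref{t:convex}}

The equation is invariant under $f\mapsto-f$, so we may assume that $f$ itself satisfies \eqref{e:onesided}. Then $f^r$ satisfies the same inequality on bounded sets, with $m(r\,\cdot)$ in place of $m$ and $r\lambda(T+rs)$ in place of $\lambda$. The latter tends to zero in $L^1_{\rm loc}([-2,0))$. Hence almost every slice of every tangent flow is convex, and by continuity every slice is convex.

In particular, the blow-ups of $f(T)$ are convex. A blow-down of a convex Lipschitz function is convex and positively homogeneous of degree one. We can therefore choose a tangent flow $g$ whose final slice $G=g(0,\cdot)$ has both properties.

Suppose that $G$ is not linear. At each point $x$ where $G$ is differentiable, convexity and homogeneity give $G(\omega)\ge\nabla G(x)\cdot\omega$ for all $\omega$, and equality fails for some $\omega$. Thus, with $N=(-\nabla G,1)$,
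\[
\gamma(x):=N(x)\cdot\int_{S^{d-1}}\K(\omega,G(\omega))\,d\omega=\int_{S^{d-1}}\frac{G(\omega)-\nabla G(x)\cdot\omega}{(1+G(\omega)^2)^{(d+1)/2}}\,d\omega>0 .
\]
Fix a nonzero test function $\eta\ge0$. We have $G_{0,R}=G$ and
\[
W_R[G](0)-W_1[G](0)=-\log R\int_{S^{d-1}}\K(\omega,G(\omega))\,d\omega .
\]
So \eqref{e:cov} gives
\begin{equation}\label{e:conelog}
\langle\Q(G),\eta^{0,R}\rangle=\langle\Q(G),\eta\rangle-\log R\int\eta\,\gamma .
\end{equation}
Let $\varphi=\eta-2\eta^{0,2}+\eta^{0,3}$, and put
\[
I(s)=\int\varphi\,g(s)=\int\eta(x)\big[g(s,x)-2g(s,2x)+g(s,3x)\big]dx .
\]
Convexity gives $I(s)\ge0$ for $s\le0$, and homogeneity gives $I(0)=0$. Hence $I'(0)\le0$. But by \eqref{e:weakeq} and \eqref{e:conelog},
\[
I'(0)=(2\log2-\log3)\int\eta\,\gamma>0,
\]
which is a contradiction.

Thus $G(x)=p\cdot x$. By \eqref{e:time}, each $g(s,x)-p\cdot x$ is a convex function of $x$ with at most logarithmic growth, so it is constant in $x$. The tangent flow $g$ is flat, and $x_0$ is regular by Lemma \ref{l:regular}. \qed

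\section{Proof of Theorem \ref{t:steady}}

Let $v$ be the limit of $\partial_tf+c\,\partial_xf$, and put $U=(c,v)$. Constants may now also depend on $f$, $x_0$ and $c$. The hypothesis says that $\partial_tf-N\cdot U\to0$ at $(T,x_0)$. Write $t=T+rs$ with $s\in[-2,0]$. Integrating along lines of direction $(1,c)$, we have
\begin{equation}\label{e:transport}
f(t,x+crs)=f(T,x)+vrs+o(r)\qquad\text{as }r\to0,\ x\to x_0 .
\end{equation}
The error is $O(r)$ for $x$ in a fixed neighborhood of $x_0$. By \eqref{e:loglip}, it is $O(r\log(1/r))$ for all $x$. So \eqref{e:W1} gives
\[
\big|W_r[f(t)](x_0+crs)-W_r[f(T)](x_0)\big|\le C .
\]

We compare the frame $X_r$ with the frame of velocity $U$. Put
\[
V_r(s)=W_r[f(t)](X_r(t))-U,\qquad \xi_r(s)=\frac{X_r(t)-x_0-crs}r .
\]
Then $\xi_r(0)=0$, and $\xi_r'$ is the first component of $V_r$. By \eqref{e:W2}, we have $|V_r(s)-V_r(0)|\le C\log(2+|\xi_r(s)|)$. It follows that, on $[-2,0]$,
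\begin{equation}\label{e:frames}
|\xi_r(s)|\le C\big(1+|V_r(0)|\big),\qquad |V_r(s)-V_r(0)|\le C\log\big(2+|V_r(0)|\big).
\end{equation}
Let $N^r=(-\partial_xf^r,1)$. By \eqref{e:muskat}, \eqref{e:drift} and the hypothesis, for each $s\in[-2,0)$ and each test function $\varphi$,
\begin{equation}\label{e:elliptic}
\langle\Q(f^r(s)),\varphi\rangle+V_r(s)\cdot\int\varphi\,N^r(s)\longrightarrow0\qquad\text{as }r\to0 .
\end{equation}

Suppose first that $|V_{r_n}(0)|\to\infty$ for some sequence $r_n\to0$. Let $g$ be a tangent flow along a subsequence, and fix $s<0$. By \eqref{e:frames}, $|V_{r_n}(s)|\to\infty$. Divide \eqref{e:elliptic} by this quantity and use Lemma \ref{l:weak}. We obtain a unit vector $e$ with $e\cdot(-\partial_xg(s),1)=0$ almost everywhere. So every slice of $g$ is affine, and $g$ is flat.

Suppose instead that $V_r(0)$ stays bounded as $r\to0$. Then $\xi_r$ and $V_r$ are bounded. By \eqref{e:transport}, every slice of a tangent flow is a translate of its final slice. By \eqref{e:elliptic}, the slices with $s<0$ are steady. Hence every blow-up of $f(T)$ is steady. By Lemma \ref{l:steady}, some blow-up of $f(T)$ is affine. The slices of a corresponding tangent flow are translates of it, so this tangent flow is flat.

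In both cases $x_0$ is regular by Lemma \ref{l:regular}. \qed

\section{Proof of Theorem \ref{t:crest}}

Suppose that $x_0$ is singular and that no collision occurs there. Then there is an interval $I$ centered at $x_0$ on which $\partial_xf(t,\cdot)$ changes sign at most once, for each $t$ near $T$. So $f(t,\cdot)$ is unimodal on $I$. By \eqref{e:drift}, all slices of all tangent flows are unimodal.

By Lemma \ref{l:monotone}, there are times $t_n\to T$ such that $\partial_xf(t_n,\cdot)$ changes sign in $(x_0-\frac1n,x_0+\frac1n)$. Passing to a subsequence, and replacing $f$ by $-f$ if necessary, we may assume that the change is from positive to negative. Letting $n\to\infty$, we see that on $I$ the function $f(T,\cdot)$ is nondecreasing to the left of $x_0$ and nonincreasing to the right. In particular, $x_0$ is a maximum of $f(T,\cdot)$ on $I$.

Suppose that \eqref{e:corner} fails for every $c>0$. Then there are $h_n\to0$ with
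\[
\sup_{|h|\le h_n}|\delta_hf(T,x_0)|=o(h_n).
\]
Take $r_n=h_n/K_n$, where $K_n\to\infty$ slowly enough. Then $f(T)_{x_0,r_n}\to0$ locally uniformly. By Lemma \ref{l:backward}(b), a corresponding tangent flow is flat, so $x_0$ is regular. This contradiction proves \eqref{e:corner}.

It remains to prove \eqref{e:fall}. Let $\tau$ be small, and put $\kappa=\tau\log(1/\tau)$. For $T-\tau\le t\le T$, the estimates \eqref{e:loglip} and \eqref{e:drift} give
\[
|\delta_hf(t,X_\tau(t))-\delta_hf(T,x_0)|\le C\kappa\qquad\text{for all }h.
\]
Hence, by \eqref{e:W1},
\[
\big|W_\tau[f(t)](X_\tau(t))-W_\kappa[f(T)](x_0)\big|\le C\log\log(1/\tau).
\]
Since $\delta_hf(T,x_0)\le0$ for small $h$, \eqref{e:corner} bounds the vertical component of $W_\kappa[f(T)](x_0)$:
\[
\int_{|h|>\kappa}\frac{\delta_hf(T,x_0)}{h^2+\delta_hf(T,x_0)^2}\,dh\le C-\frac c{1+L^2}\log\frac1\kappa .
\]
Here $C$ may also depend on the range of $h$ in which \eqref{e:corner} holds. Thus $\dot Z_\tau\le-c'\log(1/\tau)$ on $[T-\tau,T]$, for some $c'>0$ and all small $\tau$.

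Put $x_\tau=X_\tau(T-\tau)$, which tends to $x_0$ by \eqref{e:drift}. By \eqref{e:time}, we have $|f^\tau(-1,0)|\le C$. Therefore
\[
f(T-\tau,x_\tau)\ge Z_\tau(T-\tau)-C\tau\ge f(T,x_0)+c'\tau\log(1/\tau)-C\tau .
\]
Since $f(T,x_\tau)\le f(T,x_0)$, this proves \eqref{e:fall}, after decreasing $c$. \qed

\end{document}
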